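\documentclass[12pt,reqno]{amsart}
\title{On the Torsion in the Unitary Cohomology of Semisimple Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{terminology}[theorem]{Terminology}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fh}{\mathfrak{h}}
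\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\torH}{\mathring{H}}
\newcommand{\Gcoh}{\widehat{G}_{\mathrm{cohom}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\begin{abstract}
We compute the continuous cohomology of a semisimple group, in every degree and with coefficients in any unitary representation. Bader, Glasner, Gorfine and Sauer determined its Hausdorff part, and located its torsion up to a shift of one in the degree. We show that there is torsion in degree $q$ if and only if the support of the representation accumulates at a set of cohomological representations whose Betti numbers below degree $q$ have a positive alternating sum. This solves the problem that they left open and proves their conjecture. We also compute the torsion space itself.

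The main tool is a parametrization of the unitary dual near the cohomological representations, which makes the criterion explicit. We use it to find the first degree of torsion for every simple Lie group, and all degrees of torsion for the groups of rank $1$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The purpose of this paper is to complete the computation of the continuous cohomology $H^q(G;\pi)$ of a semisimple group $G$ (see Terminology~\ref{term}) with coefficients in a unitary representation $\pi$. This is a topological vector space. The closure of zero in it is the \emph{torsion} $\torH^q(G;\pi)$, and the quotient by the torsion is the \emph{Hausdorff cohomology} $\bar H^q(G;\pi)$. We write $\widehat G$ for the unitary dual with the Fell topology, and $\supp(\pi)\subset\widehat G$ for the support of $\pi$. The irreducible representations with non-zero cohomology form a finite set $\Gcoh$, which is known by work of Vogan and Zuckerman \cite{VZ,V84} and of Casselman \cite{Cas}.

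Reducible representations were studied by Bader, Glasner, Gorfine and Sauer \cite{BGGS}. They proved that
\begin{equation}\label{eq:hausdorff}
\bar H^q(G;\pi)\cong\bigoplus_{\rho\in\Gcoh}\Hom_G(\rho,\pi)\otimes H^q(G;\rho),
\end{equation}
and that $\pi$ has torsion in \emph{at least one} of the degrees $q$ and $q+1$ exactly when some non-isolated point of $\supp(\pi)$ has cohomology in degree $q$. For torsion in a single given degree they found a necessary condition and showed that it is not sufficient. They asked for a necessary and sufficient one \cite[Problems 1.7 and 5.21]{BGGS}. To give it, we keep track of which cohomological representations are approached simultaneously.

\begin{definition}\label{def:limit}
A non-empty set $S\subset\Gcoh$ is the \emph{limit set} of a sequence in $\widehat G\setminus\Gcoh$ if the sequence converges to every point of $S$ and no subsequence converges to a point of $\Gcoh\setminus S$. We then call $S$ a limit set of $G$. If the sequence lies in $\supp(\pi)$, we call $S$ a limit set of $\pi$. We put
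\[
b_q(S)=\sum_{\rho\in S}\ \sum_{j<q}(-1)^{q-1-j}\dim H^j(G;\rho),\qquad T_S(t)=\sum_q b_q(S)\,t^q .
\]
\end{definition}

Thus $T_S$ is $t/(1+t)$ times the sum of the Poincar\'e polynomials of the members of $S$. We will see that it is a polynomial with non-negative coefficients.

\begin{mainthm}\label{thm:criterion}
Let $G$ be a semisimple group and let $\pi$ be a unitary representation. In every degree $q$,
\[
\torH^q(G;\pi)\neq0\quad\Longleftrightarrow\quad b_q(S)>0\ \text{ for some limit set $S$ of $\pi$.}
\]
\end{mainthm}

\begin{remark}
The group $\SO^\circ(3,1)$ has two cohomological representations $\one$ and $I$, with Poincar\'e polynomials $1+t^3$ and $t+t^2$. The complementary series gives the limit set $\{\one,I\}$, for which $T_S=t+t^3$. A principal series gives the limit set $\{I\}$, for which $T_S=t^2$. This agrees with \cite[\S\S6--7]{BGGS}. It also shows that the non-isolated cohomological points of $\supp(\pi)$ do not by themselves determine the degrees of torsion: adding the second series to the first creates torsion in degree $2$ and no new such point.
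\end{remark}

Conjecture 5.20 of \cite{BGGS} concerns distinct irreducible unitary representations $\pi_n\cong\Ind_P^G(\sigma\otimes\chi_n)$ which converge to a cohomological one, where the $\chi_n$ are characters tending to the trivial character. It predicts that the degrees of torsion of $\bigoplus_n\pi_n$ do not depend on the $\chi_n$. In fact, $P$ and $\sigma$ also matter only through the limit set.

\begin{corollary}\label{cor:conj}
If a sequence $(\pi_n)$ has limit set $S$, then $\torH^q(G;\bigoplus_n\pi_n)\neq0$ if and only if $b_q(S)>0$. Conjecture 5.20 of \cite{BGGS} is true.
\end{corollary}

The size of the torsion is not addressed in \cite{BGGS}. The next theorem is the counterpart of \eqref{eq:hausdorff} for the torsion. Write $\pi=\int_{\widehat G}\sigma\otimes M_\sigma\,d\nu(\sigma)$, where the $M_\sigma\neq0$ are the multiplicity spaces.

\begin{mainthm}\label{thm:size}
Let $G$ be a semisimple group. There are disjoint Borel sets $\cU_S\subset\widehat G$, indexed by the limit sets of $G$, and a bounded positive Borel function $\lambda$ on their union, such that for every unitary representation $\pi$ and every $q$,
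\[
\torH^q(G;\pi)\cong\bigoplus_S\ \C^{b_q(S)}\otimes\bigl(M_S/\sqrt\lambda\,M_S\bigr),\qquad M_S=\int_{\cU_S}M_\sigma\,d\nu(\sigma).
\]
For a Lie group, $-\lambda$ is the eigenvalue of the Casimir element.
\end{mainthm}

Theorems \ref{thm:criterion} and \ref{thm:size} rest on a count of the small eigenvalues of a Laplacian. Counts of this kind were made for the regular representation by Lohou\'e--Mehdi \cite{LM} and Olbrich \cite{Olb}, and for one complementary series of $\SO^\circ(2k+1,1)$ in \cite[\S6.4]{BGGS}. The vanishing of the differential near a cohomological representation is the subject of the ``isolation under the condition $d=0$'' of \cite[\S4.2]{BerL}. Measuring torsion by the cokernel of an operator with dense image is the point of view of Farber \cite{Far}. The further fact that we need is that every point of a limit set counts with multiplicity exactly one. It comes from the results that we describe next.

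\subsection{The unitary dual near a cohomological representation}

In this subsection $G$ is a Lie group, $K$ is a maximal compact subgroup, and $\fg=\fk\oplus\fp$ is the complexified Cartan decomposition. If the Casimir element acts on $\sigma$ by a scalar, we denote that scalar by $-c(\sigma)$. Put
\[
\cU_\eps=\{\sigma\in\widehat G:\ \Hom_K(\Lambda^*\fp,\sigma)\neq0,\ c(\sigma)<\eps\}.
\]
A $\theta$-stable parabolic subalgebra $\fq=\fl\oplus\fu$ has a Levi subgroup $L$ and a functor $\cL_\fq$ of cohomological induction from $L$ to $G$. The cohomological representations are the modules $A_\fq=\cL_\fq(\one)$. Choose one $\fq$ for each of them, and call the resulting set $\cQ$. A representation of $L$ is \emph{spherical} if it has a non-zero $L\cap K$-fixed vector.

\begin{mainthm}\label{thm:dual}
The sets $\cU_\eps$ form a basis of open neighborhoods of the set $\Gcoh$. For all small $\eps>0$, the map $(\fq,\tau)\mapsto\cL_\fq(\tau)$ is a bijection
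\[
\{(\fq,\tau):\ \fq\in\cQ,\ \tau\in\widehat L\ \text{spherical},\ c(\tau)<\eps\}\longrightarrow\cU_\eps,
\]
and $c(\cL_\fq(\tau))=c(\tau)$.
\end{mainthm}

Vogan \cite{Viso} determined which $A_\fq$ are isolated, and Bergeron \cite{BerI} gave a second proof. They approach the non-isolated ones by the representations $\cL_\fq(\tau)$. The point of Theorem~\ref{thm:dual} is that nothing else comes close. We deduce this from Vogan's classification by lowest $K$-types and a theorem of Salamanca-Riba.

For $\fq\in\cQ$, let $R=\dim(\fu\cap\fp)$ and let $a$ be the dimension of the split part of the center of $L$. Let $L_1,\dots,L_r$ be the non-compact simple factors of $L$, and let $P_i(t)$ be the Poincar\'e polynomial of the compact dual of the symmetric space of $L_i$. We call $L_i$ \emph{hyperbolic} if it is locally isomorphic to $\SO(n,1)$ with $n\geq2$ or to $\SU(n,1)$ with $n\geq1$, and in these two cases we put
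\[
B_i(t)=1+t^{n-1},\qquad\text{respectively}\qquad B_i(t)=1+t+\dots+t^{2n-1}.
\]
Let $\Sigma$ be a set of indices of hyperbolic factors, with $a+|\Sigma|>0$. The \emph{family} $\cF(\fq,\Sigma)$ consists of those $\cL_\fq(\tau)$ in Theorem~\ref{thm:dual} for which $\tau\neq\one$, and $\tau$ is non-trivial on $L_i$ exactly when $i\in\Sigma$.

\begin{mainthm}\label{thm:list}
The families partition $\cU_\eps\setminus\Gcoh$. All sequences in $\cF(\fq,\Sigma)$ along which $c\to0$ have the same limit set $S=S(\fq,\Sigma)$, and
\[
T_S(t)=t^{R+1}(1+t)^{a+|\Sigma|-1}\prod_{i\in\Sigma}B_i(t)\prod_{i\notin\Sigma}P_i(t).
\]
The sets $S(\fq,\Sigma)$ are all the limit sets of $G$.
\end{mainthm}

The limit sets in the presence of non-archimedean factors are listed in Remark~\ref{rem:products}.

\subsection{Property (T) and the first degree of torsion}

Let $d(G)$ be the dimension of the symmetric space of a non-compact simple Lie group $G$. Let $m(G)$ be the least degree in which some unitary representation has torsion. It is shown in \cite{BGGS} that $m(G)=1$ if $G$ does not have property (T), and that otherwise $\sqrt{d(G)}\leq m(G)\leq\lceil d(G)/2\rceil$. There $m(G)$ is also computed for the groups $\SO(p,q)$, $\SU(p,q)$ and $\Sp(p,q)$, using work of Bergeron and Clozel \cite{BerI,BerL,BC}, and a complete table is proposed as a further goal. Here is the table. Its right upper block is taken from \cite[\S5.3]{BGGS}.

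\begin{mainthm}\label{thm:table}
For a non-compact simple Lie group $G$,
\[
m(G)=1+\min\{\dim(\fu\cap\fp):\ L\ \text{does not have property (T)}\},
\]
where $\fq=\fl\oplus\fu$ runs over the $\theta$-stable parabolic subalgebras. Up to local isomorphism, the values for the groups with property (T) are as follows.
\[
\begin{array}{ll|c||ll|c}
G&&m(G)&G&&m(G)\\ \hline
\SL_n(\R),\ \SL_n(\C)&n\geq3&n&\SO(p,2)&p\geq3&\lceil p/2\rceil+1\\
\SL_n(\HH)&n\geq3&2n-1&\SO(p,q)&p\geq q\geq3&p+q-2\\
\Sp_{2n}(\R)&n\geq2&2n-1&\SU(p,q)&p\geq q\geq2&p+q-1\\
\SO^*(2n)&n\geq5&2n-3&\Sp(p,1)&p\geq2&p+1\\
\Sp_{2n}(\C)&n\geq2&2n&\Sp(p,q)&p\geq q\geq2&2p+2q-2\\
\SO_n(\C)&n\geq7&n-1&&&
\end{array}
\]
\[
\begin{array}{c|ccccccccc}
G&G_2^{2}&F_4^{4}&F_4^{-20}&E_6^{6}&E_6^{2}&E_6^{-14}&E_6^{-26}&E_7^{7}&E_7^{-5}\\ \hline
m(G)&4&12&6&14&14&12&10&23&22
\end{array}
\]
\[
\begin{array}{c|cccccccc}
G&E_7^{-25}&E_8^{8}&E_8^{-24}&G_2(\C)&F_4(\C)&E_6(\C)&E_7(\C)&E_8(\C)\\ \hline
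m(G)&19&44&40&6&16&17&28&58
\end{array}
\]
\end{mainthm}

The general formula can also be obtained by combining \cite[Theorem 8]{BGGS} with \cite{Viso}. The table shows that $m(G)\leq(d(G)+8)/3$, with equality for $F_4^4$ and $E_8^{-24}$. The groups $\SO(p,3)$ show that the factor $1/3$ is optimal.

\subsection{Structure of the paper}
In \S\ref{sec:prelim} we fix terminology, set up a complex of Hilbert spaces, and state the results that we quote from representation theory. Theorem~\ref{thm:dual} is proved in \S\ref{sec:dual}. In \S\ref{sec:cohom} we add the non-archimedean factors and prove Theorems \ref{thm:criterion}, \ref{thm:size} and \ref{thm:list} and Corollary~\ref{cor:conj}. These proofs do not rely on \cite{BGGS}. Theorem~\ref{thm:table} is proved in \S\ref{sec:table}. In \S\ref{sec:rank1} we work out the groups of rank $1$, including $\SU(n,1)$, which \cite{BGGS} settles only for $n\leq2$.

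\subsection{AI disclosure}
This paper, including its proofs, was written by an AI system. The calculations of \S\ref{sec:table} have not been checked by computer.

\section{Preliminaries and terminology}\label{sec:prelim}

\begin{terminology}\label{term}
A \emph{semisimple group} is a product $G=G_0\times G_1\times\dots\times G_N$. Here $G_0$ is a connected semisimple Lie group with finite center, possibly trivial. For $i\geq1$, $G_i$ is the group of points of a connected, simply connected, almost simple group over a non-archimedean local field. We write $G_f=G_1\times\dots\times G_N$, and say that $G$ is a \emph{Lie group} if $G=G_0$. Hilbert spaces are separable.
\end{terminology}

This is the class of groups in \cite{BGGS}, except that we allow fields of positive characteristic.

\subsection{The unitary dual}
These groups are of type I, and their irreducible unitary representations are admissible. The space $\widehat G$ is second countable, and it is the topological product of the $\widehat G_i$ \cite[Appendix B]{RW}. If $\pi=\int\sigma\otimes M_\sigma\,d\nu$, then an open subset of $\widehat G$ has positive measure if and only if it meets $\supp(\pi)$ \cite[\S8.6]{Dix}. The next two lemmas are standard.

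\begin{lemma}\label{lem:norm}
Let $A$ be a matrix over $C^*(G)$. The function $\sigma\mapsto\|\sigma(A)\|$ is lower semicontinuous on $\widehat G$. If $\|\sigma_n(A)\|\to x>0$, then a subsequence of $(\sigma_n)$ converges to some $\rho$ with $\|\rho(A)\|=x$.
\end{lemma}

\begin{proof}
We may assume that $A$ is square. The matrix algebra has spectrum $\widehat G$, so the first claim is \cite[3.3.2]{Dix}. The matrices $A'$ with $\|\sigma_n(A')\|\to0$ form a closed ideal, and the quotient norm is $\limsup\|\sigma_n(\cdot)\|$. The norm of $A$ in the quotient is attained at an irreducible representation $\rho$ \cite[3.3.6]{Dix}. The kernel of $\rho$ contains $\bigcap_{n\geq k}\ker\sigma_n$ for every $k$, so $\rho$ is a cluster point of the sequence.
\end{proof}

\begin{lemma}\label{lem:compact}
Let $G$ be a Lie group and let $\kappa$ be a $K$-type.
\begin{enumerate}
\item The infinitesimal character, and hence $c$, is continuous on $\widehat G$. The set of $\sigma$ which contain $\kappa$ is open.
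\item If every $\sigma_n\in\widehat G$ contains $\kappa$ and $c(\sigma_n)$ is bounded, then a subsequence converges to a representation which contains $\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
Continuity holds for all connected Lie groups \cite{BD}. Let $e_\kappa$ be the idempotent measure on $K$ attached to $\kappa$. Openness follows by applying Lemma~\ref{lem:norm} to the elements $f*e_\kappa$ with $f\in C_c(G)$.

For (2), let $v_n$ be a unit vector of type $\kappa$ in $\sigma_n$, and let $(X_i)$ be an orthonormal basis of the Lie algebra. Then $\sum_i\|X_iv_n\|^2-c(\sigma_n)$ depends only on $\kappa$. So there is a probability density $f$, supported near the identity, with $\|\sigma_n(f)v_n-v_n\|\leq1/2$ for all $n$. Apply Lemma~\ref{lem:norm} to $f*e_\kappa$, along a subsequence on which the norms converge.
\end{proof}

\subsection{Continuous cohomology}\label{subsec:complex}
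Let $K$ be a maximal compact subgroup of $G_0$, and let $Y$ be the product of the Bruhat--Tits buildings of $G_1,\dots,G_N$. A closed chamber of $Y$ is a strict fundamental domain for $G_f$. The stabilizer $J_F$ of a face $F$ of this chamber is compact and open in $G_f$, and fixes $F$ pointwise. For a unitary representation $\pi$ on $V$, consider the Hilbert spaces
\[
C^n(\pi)=\bigoplus_{i+\dim F=n}\Hom_K(\Lambda^i\fp,V^{J_F}).
\]
Let $C_\infty^n(\pi)$ be the Fr\'echet space of cochains whose values are smooth vectors for $G_0$. The differential $d$ on $C^*_\infty(\pi)$ is the signed sum of the $(\fg,K)$-differential and the cellular differential. The latter is a signed sum of the inclusions $V^{J_F}\subset V^{J_{F'}}$ for $F\subset F'$.

The cohomology of $C_\infty^*(\pi)$ is $H^*(G;\pi)$, as a topological vector space. To see this, consider the smooth forms on $G_0/K$ with values in the $V$-valued cellular cochains of $Y$. They form a resolution of $V$ with a continuous contraction, because $G_0/K$ and $Y$ are contractible. Its terms are relatively injective, by averaging with a cut-off function for the proper action of $G$ on $G_0/K\times Y$. Its invariants are $C_\infty^*(\pi)$. See \cite[Chapter III]{Gui} and \cite[Chapters IX and X]{BW}.

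The Laplacian $\Delta=dd^*+d^*d$ is the sum of commuting non-negative operators $\Delta_0,\dots,\Delta_N$, one for each factor. By Kuga's lemma \cite[II.2]{BW}, $-\Delta_0$ is the action of the Casimir element. The operator $\Delta_f=\Delta_1+\dots+\Delta_N$ is bounded, and is given by a matrix over $C^*(G_f)$. On cochains, $\Delta$ differs from the Nelson Laplacian of $G_0$ by a bounded operator which commutes with it. So by \cite{Nel}, $\Delta$ is essentially self-adjoint, and $C^*_\infty(\pi)$ is the intersection of the domains of the powers of its closure, topologized by the graph norms.

For $\sigma=\bigotimes\sigma_i\in\widehat G$, the complex $C^*(\sigma)=\bigotimes C^*(\sigma_i)$ is finite dimensional and $H^*(G;\sigma)=\ker\Delta$. Let $\lambda(\sigma)$ be the least eigenvalue of $\Delta$, with $\lambda(\sigma)=\infty$ if $C^*(\sigma)=0$. Let $E^*(\sigma)$ be the corresponding eigenspace, which is a subcomplex. Then
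\begin{equation}\label{eq:product}
\lambda(\sigma)=\sum_i\lambda(\sigma_i),\qquad E^*(\sigma)=\bigotimes_iE^*(\sigma_i),\qquad\Gcoh=\{\lambda=0\}.
\end{equation}
We put $\cU_\eps=\{\lambda<\eps\}$. For a Lie group, $\lambda=c$ wherever $C^*\neq0$, so this agrees with the notation of \S\ref{sec:intro}.

\subsection{Cohomological induction}\label{subsec:induction}
Let $G$ be a Lie group. Its center acts trivially on $\Lambda^*\fp$, hence on every member of $\cU_\eps$, and the representations which are trivial on the center form an open and closed subset of $\widehat G$. So in studying $\cU_\eps$ we may and do assume that $G$ is adjoint.

Fix a Cartan subalgebra $\ft$ of $\fk$ and positive roots of $\ft$ in $\fk$, with half sum $\delta_c$. The centralizer $\fh$ of $\ft$ is a Cartan subalgebra of $\fg$. For a $\ft$-stable subspace $\mathfrak f\subset\fg$, let $\delta(\mathfrak f)$ be half the sum of its weights. Once positive roots in $\fg$ are chosen, $\delta$ denotes their half sum. A \emph{lowest $K$-type} of a module is one whose highest weight $\mu$ minimizes $|\mu+2\delta_c|$.

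Each $K$-dominant element of the real span of the weights of $\ft$ defines a $\theta$-stable parabolic subalgebra $\fq=\fl\oplus\fu$. The groups $L$ and $L\cap K$ are connected. Let $X\in\ft$ be dual to $\delta(\fu)$ under the Killing form. It is central in $\fl$, and its eigenvalues on $\fu$ are positive. The functors $\cL_{\fq,j}$ of \cite[Chapter V]{KV} take $(\fl,L\cap K)$-modules to $(\fg,K)$-modules. They preserve finite length, and add $\delta(\fu)$ to the infinitesimal character. We write $\cL_\fq$ for the functor in degree $j=\dim(\fu\cap\fk)$. A module with infinitesimal character $\gamma$ is \emph{good} if $\operatorname{Re}\langle\gamma+\delta(\fu),\alpha\rangle>0$ for all roots $\alpha$ of $\fh$ in $\fu$. We use the following five results.

\smallskip
\textbf{(I)} \emph{The good range} \cite[Theorems 1.2 and 1.3]{V84}. Let $Z$ be irreducible and good. Then $\cL_{\fq,j}(Z)=0$ for $j\neq\dim(\fu\cap\fk)$. The module $\cL_\fq(Z)$ is non-zero and irreducible, and it is unitary if and only if $Z$ is.

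\smallskip
\textbf{(II)} \emph{The Blattner formula} \cite[Theorem 6.3.12]{V81}. For such $Z$, the multiplicity of a $K$-type $\kappa$ in $\cL_\fq(Z)$ is
\[
\sum_{j,n\geq0}(-1)^j\dim\Hom_{L\cap K}\bigl(H^j(\fu\cap\fk;\kappa),\ Z\otimes\Lambda^R(\fu\cap\fp)\otimes\operatorname{Sym}^n(\fu\cap\fp)\bigr).
\]

\smallskip
\textbf{(III)} \emph{Induction in stages} \cite[Proposition 6.3.6]{V81}, \cite[Chapter XI]{KV}. Let $\fq'\subset\fq$, and let $Z'$ be an irreducible $(\fl',L'\cap K)$-module. There is a spectral sequence from $\cL_{\fq,i}\cL_{\fq'\cap\fl,j}(Z')$ to $\cL_{\fq',i+j}(Z')$. Hence every composition factor of $\cL_{\fq'}(Z')$ occurs in some $\cL_{\fq,i}(Z)$, where $Z$ is a composition factor of some $\cL_{\fq'\cap\fl,j}(Z')$.

\smallskip
\textbf{(IV)} \emph{Classification by lowest $K$-types} \cite[Theorem 6.5.12]{V81}, in the form of \cite[Corollary 2.4, Lemma 2.7 and Theorem 2.9]{SRV}. Let $\kappa$ be a $K$-type with highest weight $\mu$. Choose positive roots of $\ft$ in $\fg$ for which $\mu+2\delta_c$ is dominant. Let $\xi$ be the point of the dominant chamber nearest to $\mu+2\delta_c-\delta$, and let $\fq'$ be the parabolic subalgebra defined by $\xi$. Then every irreducible $(\fg,K)$-module having $\kappa$ as a lowest $K$-type is a composition factor of $\cL_{\fq'}(Z')$, for an irreducible module $Z'$ containing the $L'\cap K$-type of highest weight $\mu-2\delta(\fu'\cap\fp)$.

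\smallskip
\textbf{(V)} \emph{Cohomological representations} \cite{VZ,V84}. We have $\Gcoh=\{A_\fq\}$, and these representations have infinitesimal character $\delta$. The representation $\rho=A_\fq$ has a unique lowest $K$-type $\mu_\rho$, of highest weight $2\delta(\fu\cap\fp)$ and multiplicity one. It is the only $K$-type common to $\rho$ and $\Lambda^*\fp$, and $H^j(G;\rho)\cong\Hom_K(\Lambda^j\fp,\mu_\rho)$. An irreducible unitary representation which contains $\mu_\rho$ and has $c=0$ is isomorphic to $\rho$. Finally, by Salamanca-Riba \cite{SR}, every irreducible unitary representation with infinitesimal character $\delta$ is some $A_\fq$.

\section{The unitary dual near a cohomological representation}\label{sec:dual}

In this section $G$ is a Lie group. We prove Theorem~\ref{thm:dual} after three lemmas. The first extends a computation which is made in \cite{VZ} for one-dimensional $Z$.

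\begin{lemma}\label{lem:cochains}
Let $Z$ be an irreducible good $(\fl,L\cap K)$-module on which $X$ acts by zero. The multiplicity in $\cL_\fq(Z)$ of a $K$-type $\kappa\subset\Lambda^*\fp$ is
\[
\dim\Hom_{L\cap K}\bigl(\kappa^{\fu\cap\fk},\,Z\otimes\Lambda^R(\fu\cap\fp)\bigr).
\]
In particular, the multiplicity of $\mu_{A_\fq}$ is $\dim Z^{L\cap K}$, and
\[
\dim\Hom_K(\Lambda^j\fp,\cL_\fq(Z))=\dim\Hom_{L\cap K}(\Lambda^{j-R}(\fl\cap\fp),Z).
\]
\end{lemma}

\begin{proof}
Let $x$ be the eigenvalue of $X$ on the line $\Lambda^R(\fu\cap\fp)$. It is the largest eigenvalue of $X$ on $\Lambda^*\fp$. Its eigenspace in $\Lambda^j\fp$ is $\Lambda^R(\fu\cap\fp)\otimes\Lambda^{j-R}(\fl\cap\fp)$, and by maximality this space is annihilated by $\fu\cap\fk$.

The space $H^i(\fu\cap\fk;\kappa)$ is a subquotient of $\Lambda^i(\fu\cap\fk)^*\otimes\kappa$. So the eigenvalues of $X$ on it are at most $x$, and are less than $x$ if $i>0$. On the second argument of $\Hom$ in (II) they are at least $x$, and are greater than $x$ if $n>0$. Only the term with both indices zero survives, which is the first claim. For $\kappa=\mu_{A_\fq}$ we have $\kappa^{\fu\cap\fk}=\Lambda^R(\fu\cap\fp)$. Summing over the constituents of $\Lambda^j\fp$ gives the last claim, since only the $x$-eigenspace contributes.
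\end{proof}

\begin{lemma}\label{lem:contained}
The parabolic subalgebra $\fq'$ attached to $\kappa=\mu_{A_\fq}$ in (IV) is contained in $\fq$.
\end{lemma}

\begin{proof}
Let $\delta_{L,c}$ be the half sum of the positive roots of $\ft$ in $\fl\cap\fk$. Choose positive roots of $\ft$ in $\fl$ for which $\delta_{L,c}$ is dominant, and add the roots in $\fu$ to get a positive system in $\fg$. Let $\delta_{L,n}$ be the half sum of the positive roots in $\fl\cap\fp$. For $\mu=2\delta(\fu\cap\fp)$ we have
\[
\mu+2\delta_c=2\delta(\fu)+2\delta_{L,c}=2\delta-2\delta_{L,n}.
\]
The middle expression is dominant for the roots in $\fl$. The last one is positive on the simple roots in $\fu$, because distinct simple roots have non-positive inner products. So this positive system can be used in (IV), and $\xi$ is the dominant weight nearest to $v=\delta-2\delta_{L,n}$.

Let $\xi'$ be the point nearest to $v$ in the larger cone of $\fl$-dominant weights. Then $\xi'=v+\sum_{\beta\in I}c_\beta\beta$, where $c_\beta\geq0$ and $I$ is a set of simple roots of $\fl$ orthogonal to $\xi'$. Write $\delta-\xi'=y_+-y_-$, where $y_+$ and $y_-$ are non-negative combinations of disjoint sets of simple roots of $\fl$. Since $\delta-\xi'=2\delta_{L,n}-\sum c_\beta\beta$, only roots in $I$ occur in $y_-$. Therefore
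\[
0\leq\langle\delta,y_-\rangle=\langle\delta-\xi',y_-\rangle\leq-|y_-|^2,
\]
and $y_-=0$. It follows that $\langle\xi',\alpha\rangle\geq\langle\delta,\alpha\rangle>0$ for every simple root $\alpha$ in $\fu$. Hence $\xi'$ is dominant for $\fg$, so $\xi=\xi'$, and $\xi$ is positive on all roots in $\fu$. This gives $\fu\subset\fu'$ and $\fq'\subset\fq$.
\end{proof}

\begin{lemma}\label{lem:spherical}
A sequence of spherical $\tau\in\widehat L$ with $c(\tau)\to0$ converges to $\one$. If $\tau\in\widehat L$ is spherical and $c(\tau)$ is small enough, then $\tau=\chi\otimes\tau_1\otimes\dots\otimes\tau_r$. Here $\chi$ is a unitary character of the split center, $\tau_i$ is trivial for $i$ outside a set $\Sigma$ of indices of hyperbolic factors, and $\tau_i$ lies in the spherical complementary series for $i\in\Sigma$. The restriction of $\tau$ to $L\cap K$ is multiplicity free and depends only on $\Sigma$, and
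\begin{equation}\label{eq:poly}
\sum_j\dim\Hom_{L\cap K}(\Lambda^j(\fl\cap\fp),\tau)\,t^j=(1+t)^{a+|\Sigma|}\prod_{i\in\Sigma}B_i(t)\prod_{i\notin\Sigma}P_i(t).
\end{equation}
\end{lemma}

\begin{proof}
Let $v$ be a spherical unit vector. Then $c(\tau)=\sum\|X_iv\|^2$, where $(X_i)$ is an orthonormal basis of the real points of $\fl\cap\fp$. So $v$ is almost invariant when $c(\tau)$ is small. This proves the first claim, and shows that the factors with property (T) then act trivially.

We quote Kostant \cite{Kos}. The non-compact simple factors without property (T) are the hyperbolic ones. For such a factor, every non-trivial irreducible spherical unitary representation is a full spherical principal series module. Those with small $c$ lie in the complementary series and are determined by $c$, which takes all small positive values.

Let $K_i$ be the maximal compact subgroup of $L_i$, with corresponding space $\fp_i$. For $i\in\Sigma$, the restriction of $\tau_i$ to $K_i$ is thus $L^2(S^{n-1})$ with the action of $\SO(n)$, or $L^2(S^{2n-1})$ with the action of $\U(n)$. Both are multiplicity free. By Frobenius reciprocity, $\Hom_{K_i}(\Lambda^*\fp_i,\tau_i)$ is the space of forms on $\R\oplus\R^{n-1}$ invariant under $\SO(n-1)$, or on $\R^2\oplus\C^{n-1}$ invariant under $\U(n-1)$. Its Poincar\'e polynomial is $(1+t)(1+t^{n-1})$, respectively $(1+t)^2(1+t^2+\dots+t^{2n-2})$. In both cases this is $(1+t)B_i(t)$. A factor with $\tau_i=\one$ contributes $P_i(t)$, and the split center contributes $(1+t)^a$.
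\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dual}]
The sets $\cU_\eps$ are open by Lemma~\ref{lem:compact}(1). Only finitely many $K$-types occur in $\Lambda^*\fp$. So by Lemma~\ref{lem:compact}(2), every sequence with $\lambda\to0$ has a subsequence converging to a cohomological representation. This proves the first assertion.

\smallskip
\noindent\textbf{Step I: the map is defined.}
Let $\tau\in\widehat L$ be spherical, with $c(\tau)$ small. By Lemma~\ref{lem:spherical}, its infinitesimal character has a representative $\gamma$ close to $\delta-\delta(\fu)$. So $\tau$ is good, and $\cL_\fq(\tau)\in\widehat G$ by (I). The element $X$ lies in $\fl\cap\fk$ and is central in $\fl$, so it acts on $\tau$ by zero. By Lemma~\ref{lem:cochains}, $\cL_\fq(\tau)$ contains $\mu_{A_\fq}$. Both $\gamma$ and $\delta-\delta(\fu)$ are orthogonal to $\delta(\fu)$, so
\[
c(\cL_\fq(\tau))=|\delta|^2-\langle\gamma+\delta(\fu),\gamma+\delta(\fu)\rangle=|\delta-\delta(\fu)|^2-\langle\gamma,\gamma\rangle=c(\tau).
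\]

\smallskip
\noindent\textbf{Step II: lowest $K$-types.}
To prove surjectivity for all small $\eps$, it suffices to show that every sequence $(\sigma_n)$ with $\lambda(\sigma_n)\to0$ has a term $\cL_\fq(\tau)$ with $\fq\in\cQ$ and with $\tau$ spherical, unitary and good. Indeed, the last formula then gives $c(\tau)=c(\sigma_n)$. We pass to subsequences freely.

We may assume that $\sigma_n$ converges to a cohomological representation, so that the infinitesimal characters converge to $\delta$. Each $\sigma_n$ contains a $K$-type of $\Lambda^*\fp$, so its lowest $K$-types lie in a fixed finite set. We may therefore assume that all $\sigma_n$ have a common lowest $K$-type $\kappa$. By Lemma~\ref{lem:compact}, we may also assume that $\sigma_n$ converges to some $\rho$ which contains $\kappa$ and has infinitesimal character $\delta$. By (V), $\rho=A_\fq$ for some $\fq\in\cQ$. For large $n$ the $K$-type $\mu_\rho$ occurs in $\sigma_n$, so it is not lower than $\kappa$. But $\kappa$ occurs in $\rho$, whose only lowest $K$-type is $\mu_\rho$. Thus $\kappa=\mu_\rho$.

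\smallskip
\noindent\textbf{Step III: surjectivity.}
By (IV) and Lemma~\ref{lem:contained}, $\sigma_n$ is a composition factor of $\cL_{\fq'}(Z_n')$ with $\fq'\subset\fq$. The irreducible module $Z_n'$ contains the weight
\[
2\delta(\fu\cap\fp)-2\delta(\fu'\cap\fp)=-2\delta(\fu'\cap\fl\cap\fp).
\]
This weight vanishes on $X$, which is central in $\fl'$. So the infinitesimal character of $Z'_n$ vanishes on $X$. By (III), $\sigma_n$ is a composition factor of some $\cL_{\fq,i}(Z_n)$, where $Z_n$ is irreducible and its infinitesimal character $\gamma_n$ is that of $Z_n'$ plus $\delta(\fu'\cap\fl)$. Hence $\langle\gamma_n,\delta(\fu)\rangle=0$, that is, $X$ acts on $Z_n$ by zero.

Now $\gamma_n+\delta(\fu)$ represents the infinitesimal character of $\sigma_n$. So we may assume that it converges to the half sum $\delta'$ of some positive system $\Phi'$ of roots of $\fh$ in $\fg$. Let $\Phi(\fu)$ be the set of roots in $\fu$. Then
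\[
\frac12\sum_{\alpha\in\Phi(\fu)}\langle\alpha,\delta(\fu)\rangle=|\delta(\fu)|^2=\langle\delta',\delta(\fu)\rangle=\frac12\sum_{\alpha\in\Phi(\fu)}\pm\langle\alpha,\delta(\fu)\rangle,
\]
where the sign is $+$ exactly when $\alpha\in\Phi'$. All terms on the left are positive, so $\Phi(\fu)\subset\Phi'$. Thus $\langle\delta',\alpha\rangle>0$ for $\alpha\in\Phi(\fu)$, and $Z_n$ is good for large $n$. By (I), $\sigma_n\cong\cL_\fq(Z_n)$ and $Z_n$ is unitary. Since $\sigma_n$ contains $\mu_{A_\fq}$, Lemma~\ref{lem:cochains} shows that $Z_n$ is spherical.

\smallskip
\noindent\textbf{Step IV: injectivity.}
By Lemma~\ref{lem:cochains}, the first non-zero term of $C^*(\cL_\fq(\tau))$ is one-dimensional and comes from the $K$-type $\mu_{A_\fq}$. So $\cL_\fq(\tau)$ determines $\fq\in\cQ$. Its infinitesimal character has only one representative close to the regular weight $\delta$, namely $\gamma+\delta(\fu)$. So it also determines $\gamma$. This determines $\chi$ and the numbers $c(\tau_i)$, hence $\tau$.
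\end{proof}

\section{The cohomology of semisimple groups}\label{sec:cohom}

We return to a general semisimple group $G$. We first describe the small eigenvalues of $\Delta$ in irreducible representations, and then integrate.

\subsection{Small eigenvalues}

\begin{proposition}\label{prop:small}
The function $\lambda$ is upper semicontinuous on $\widehat G$. For small $\eps>0$, one can attach to each $\sigma\in\cU_\eps$ a set $S(\sigma)\subset\Gcoh$ so that the following hold.
\begin{enumerate}
\item The only eigenvalue of $\Delta$ on $C^*(\sigma)$ below $\eps$ is $\lambda(\sigma)$.
\item $\dim E^j(\sigma)=\sum_{\rho\in S(\sigma)}\dim H^j(G;\rho)$ for every $j$.
\item For $\rho\in\Gcoh$, the set $\{\sigma\in\cU_\eps:\rho\in S(\sigma)\}$ is an open neighborhood of $\rho$.
\item If $\rho\in S(\sigma_n)$ for all $n$ and $\lambda(\sigma_n)\to0$, then $\sigma_n\to\rho$.
\end{enumerate}
Moreover, $S(\sigma)$ is determined by the restrictions of $\sigma$ to the groups $K\times J_F$.
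\end{proposition}

\begin{proof}
The assertions persist when $\eps$ decreases. By \eqref{eq:product} they pass from the factors to $G$, with $S(\sigma)=\prod S(\sigma_i)$. So we treat one factor at a time.

\smallskip
\emph{Lie groups.} Put $S(\sigma)=\{\rho\in\Gcoh:\mu_\rho\subset\sigma\}$. Item (1) holds because $\Delta$ is scalar. Semicontinuity and (3) follow from Lemma~\ref{lem:compact}(1). In (4), every subsequence has a further subsequence converging to a representation which contains $\mu_\rho$ and has $c=0$. By (V) this representation is $\rho$.

Suppose that a $K$-type $\kappa\subset\Lambda^*\fp$ occurs in members of $\cU_\eps$ for every $\eps>0$. By Lemma~\ref{lem:compact} it occurs in a cohomological representation $\rho$, so $\kappa=\mu_\rho$. Hence for small $\eps$, the $K$-types common to $\sigma\in\cU_\eps$ and $\Lambda^*\fp$ are the $\mu_\rho$ with $\rho\in S(\sigma)$. Write $\sigma=\cL_\fq(\tau)$ by Theorem~\ref{thm:dual}. The $L\cap K$-module $\mu_\rho^{\fu\cap\fk}$ is irreducible, and $\tau$ is multiplicity free by Lemma~\ref{lem:spherical}. By Lemma~\ref{lem:cochains}, each of these $\mu_\rho$ occurs in $\sigma$ exactly once. Therefore
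\[
E^j(\sigma)=\Hom_K(\Lambda^j\fp,\sigma)\cong\bigoplus_{\rho\in S(\sigma)}\Hom_K(\Lambda^j\fp,\mu_\rho),
\]
which is (2), by (V).

\smallskip
\emph{A non-archimedean factor of rank $k$.} If $k=0$ the group is compact and the assertions are clear. Let $k\geq1$. By Casselman's theorem (\cite{Cas}, \cite[Chapter XI]{BW}), $\Gcoh$ consists of $\one$ and the Steinberg representation $\St$. Their cohomology is one-dimensional, and lies in degree $0$ and $k$ respectively.

Let $\lambda^j(\sigma)$ be the least eigenvalue of $\Delta$ on $C^j(\sigma)$. The projection $p_j$ onto $C^j$ is given by a matrix over $C^*(G)$. Apply Lemma~\ref{lem:norm} to $(x-\Delta)p_j$, where $x>\|\Delta\|$. It shows that $\lambda^j$ is upper semicontinuous, and that a sequence with $\lambda^j\to0$ has a subsequence converging to a representation with cohomology in degree $j$.

Suppose that $k\geq2$. An eigenspace of $\Delta$ with a positive eigenvalue is an acyclic complex, so it is non-zero in two consecutive degrees. If positive eigenvalues could be arbitrarily small, we would thus find cohomological representations in two consecutive degrees. This is impossible. So for small $\eps$ there is no eigenvalue in $(0,\eps)$, the sets $\{\one\}=\{\lambda^0<\eps\}$ and $\{\St\}=\{\lambda^k<\eps\}$ are open, and we put $S(\rho)=\{\rho\}$. (Compare \cite[Theorem 10]{BGGS}.)

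Suppose that $k=1$, and take $\eps<1$. Let $J_0,J_1$ be the stabilizers of the two vertices of an edge, and let $J=J_0\cap J_1$. Then $C^0(\sigma)=\sigma^{J_0}\oplus\sigma^{J_1}$ and $C^1(\sigma)=\sigma^J$, and $dd^*=e_0+e_1$, where $e_i$ is the projection of $\sigma^J$ onto $\sigma^{J_i}$. The Iwahori--Hecke algebra is generated by $e_0$ and $e_1$, so these two projections act irreducibly on $\sigma^J$. Hence $\dim\sigma^J\leq2$.

If $\dim\sigma^J=1$, all eigenvalues of $\Delta$ lie in $\{0,1,2\}$. Then $\sigma\in\cU_\eps$ only when $\sigma$ is cohomological, and we put $S(\sigma)=\{\sigma\}$. If $\dim\sigma^J=2$, then $e_0$ and $e_1$ project onto two lines at an angle $\vartheta\in(0,\pi/2)$. The eigenvalues of $\Delta$ are $1\pm\cos\vartheta$, each occurring once in each degree, and we put $S(\sigma)=\{\one,\St\}$. Now (1) and (2) hold. Moreover, $\one\in S(\sigma)$ exactly when $\lambda^0(\sigma)<\eps$, and $\St\in S(\sigma)$ exactly when $\lambda^1(\sigma)<\eps$. This gives (3) and (4).

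For every $k$, the dimensions of the spaces $\sigma^{J_F}$ distinguish the cases above, which proves the last assertion.
\end{proof}

For $S\subset\Gcoh$, define the Borel set
\[
\cU_S=\{\sigma\in\cU_\eps\setminus\Gcoh:\ S(\sigma)=S\}.
\]
There are finitely many of these. After decreasing $\eps$, we may assume that $\lambda$ has infimum $0$ on each non-empty one.

\begin{lemma}\label{lem:limit}
A sequence $(\sigma_n)$ in $\widehat G\setminus\Gcoh$ has limit set $S$ if and only if $\lambda(\sigma_n)\to0$ and $\sigma_n\in\cU_S$ for large $n$. For $\sigma\in\cU_S$, the map $d\colon E^{q-1}(\sigma)\to E^q(\sigma)$ has rank $b_q(S)$.
\end{lemma}

\begin{proof}
We refer to the items of Proposition~\ref{prop:small}. Suppose that the sequence has limit set $S$. Then $\lambda(\sigma_n)\to0$ by semicontinuity, and $S\subset S(\sigma_n)$ for large $n$ by (3). By (4), a point outside $S$ lies in only finitely many of the $S(\sigma_n)$. Conversely, suppose that $\sigma_n\in\cU_S$ and $\lambda(\sigma_n)\to0$. Then $S\neq\emptyset$ by (2). The sequence converges to each point of $S$ by (4), and it avoids a neighborhood of every other cohomological point by (3).

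For $\sigma\in\cU_S$ the complex $E^*(\sigma)$ is acyclic, since $\lambda(\sigma)>0$. So the rank in question is $\sum_{j<q}(-1)^{q-1-j}\dim E^j(\sigma)$, which equals $b_q(S)$ by (2).
\end{proof}

In particular, $\cU_S$ is non-empty exactly when $S$ is a limit set of $G$.

\begin{proof}[Proof of Theorem \ref{thm:list}]
The partition follows from Theorem~\ref{thm:dual} and Lemma~\ref{lem:spherical}. By Lemmas \ref{lem:cochains} and \ref{lem:spherical}, the $K$-types of $\Lambda^*\fp$ which occur in $\sigma$ are the same for all $\sigma\in\cF(\fq,\Sigma)$. So the family lies in a single $\cU_S$. As $a+|\Sigma|>0$, the infimum of $c$ on the family is $0$. The claims about limit sets now follow from Lemma~\ref{lem:limit}. By Proposition~\ref{prop:small}(2) and Lemma~\ref{lem:cochains}, the sum of the Poincar\'e polynomials of the members of $S$ is $t^R$ times the polynomial \eqref{eq:poly}. Multiply by $t/(1+t)$.
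\end{proof}

\begin{remark}\label{rem:products}
Since $S(\sigma)=\prod S(\sigma_i)$, the limit sets of a semisimple group are the products $\prod S_i$ in which each $S_i$ is a limit set of $G_i$ or a single cohomological representation, and at least one $S_i$ is a limit set. A non-archimedean factor of rank $1$ does not have property (T), and has exactly one limit set, $\{\one,\St\}$. The other non-archimedean factors have none.
\end{remark}

\subsection{Torsion cohomology}

\begin{proof}[Proof of Theorem \ref{thm:size}]
Fix a Borel field of irreducible representations over $\widehat G$. We have $C^*(\pi)=\int C^*(\sigma)\otimes M_\sigma\,d\nu$, and the operators $d$, $d^*$ and $\Delta$ act fiberwise on smooth cochains \cite[Lemma 2]{Arn}. The spectral projection of $\Delta$ for the interval $[0,\eps)$ splits $C^*_\infty(\pi)$ into two subcomplexes. On the part where $\Delta\geq\eps$, the operator $d^*\Delta^{-1}$ is a continuous contraction. By Proposition~\ref{prop:small}(1), the other part is the complex of Hilbert spaces
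\[
\int_{\cU_\eps}E^*(\sigma)\otimes M_\sigma\,d\nu(\sigma).
\]
On the summand over $\Gcoh$ the differential is zero. This summand contributes the Hilbert space \eqref{eq:hausdorff}.

For $\sigma\in\cU_S$ we have the orthogonal decomposition $E^j(\sigma)=dE^{j-1}(\sigma)\oplus d^*E^{j+1}(\sigma)$. By Lemma~\ref{lem:limit}, $d^*E^j(\sigma)$ has dimension $b_j(S)$. Choose orthonormal bases of these spaces which are Borel in $\sigma$. The operator $\lambda(\sigma)^{-1/2}d$ carries them to orthonormal bases of the spaces $dE^{j-1}(\sigma)$. In these bases, the summand over $\cU_S$ is the direct sum over $j$ of $b_j(S)$ copies of the complex
\[
0\longrightarrow M_S\xrightarrow{\ \sqrt\lambda\ }M_S\longrightarrow0,
\]
placed in degrees $j-1$ and $j$. Multiplication by $\sqrt\lambda$ is injective and has dense image. So the cohomology of this complex is $M_S/\sqrt\lambda\,M_S$ in degree $j$, with the trivial topology.
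\end{proof}

The sets $\cU_S$ need not be open, so one more step is needed to pass from the measure to the support. Fix $q$. For $0<\eta\leq\eps$ put
\[
\cO_\eta=\bigcup_{b_q(S)>0}\cU_S\cap\cU_\eta=\{\sigma\in\cU_\eta:\ d\neq0\text{ on }E^{q-1}(\sigma)\}.
\]
The two descriptions agree by Lemma~\ref{lem:limit}.

\begin{lemma}\label{lem:open}
The set $\cO_\eta$ is open.
\end{lemma}

\begin{proof}
Let $\sigma\in\cO_\eta$. The operators $\Delta_0$ and $\Delta_f$ act on $E^*(\sigma)$ by scalars. Choose numbers $x$ and $y$ which exceed these two scalars respectively and satisfy $x+y<\eta$. Put $\psi(u)=\max(y-u,0)$. Choose $f\in C_c^\infty(G_0)$, invariant under conjugation by $K$, such that $d\circ\sigma(f)\neq0$ on $E^{q-1}(\sigma)$. This is possible because such functions contain an approximate identity, and they preserve the finite dimensional space $E^{q-1}(\sigma)$.

For $\sigma'\in\widehat G$, consider the operator $d\circ\sigma'(f)\circ\psi(\Delta_f)$ on $C^{q-1}(\sigma')$. The projection onto the cochains is given by averaging over the groups $K\times J_F$, and the derivatives in $d$ can be moved onto $f$. So this operator is the image under $\sigma'$ of a fixed matrix over $C^*(G)$. It is non-zero for $\sigma'=\sigma$. By Lemmas \ref{lem:norm} and \ref{lem:compact}, $\sigma$ has a neighborhood on which the operator is non-zero and $c(\sigma_0')<x$.

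For $\sigma'$ in this neighborhood, there is an eigenvector $w\in C^{q-1}(\sigma')$ of $\Delta_f$, with eigenvalue below $y$, such that $d\sigma'(f)w\neq0$. Then $\sigma'(f)w$ is an eigenvector of $\Delta$ with eigenvalue below $\eta$. By Proposition~\ref{prop:small}(1) it lies in $E^{q-1}(\sigma')$, so $\sigma'\in\cO_\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
The space $M_S/\sqrt\lambda\,M_S$ is non-zero exactly when $\nu(\cU_S\cap\cU_\eta)>0$ for all $\eta>0$. There are finitely many $S$. So by Theorem~\ref{thm:size}, $\torH^q(G;\pi)\neq0$ if and only if $\nu(\cO_\eta)>0$ for all $\eta$. By Lemma~\ref{lem:open}, this holds if and only if every $\cO_\eta$ meets $\supp(\pi)$. Equivalently, for some $S$ with $b_q(S)>0$ there is a sequence in $\cU_S\cap\supp(\pi)$ along which $\lambda\to0$. By Lemma~\ref{lem:limit}, this says that $S$ is a limit set of $\pi$.
\end{proof}

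\begin{proof}[Proof of Corollary \ref{cor:conj}]
By Lemma~\ref{lem:limit}, almost all $\pi_n$ lie in $\cU_S$ and $\lambda(\pi_n)\to0$. So for $\bigoplus_n\pi_n$, the quotient $M_{S'}/\sqrt\lambda\,M_{S'}$ is non-zero exactly when $S'=S$. Apply Theorem~\ref{thm:size}.

In the situation of the conjecture, $\lambda(\pi_n)\to0$ and almost all $\pi_n$ are non-cohomological. For large $n$ the character $\chi_n$ is trivial on the compact subgroups of $P$. Hence $\pi_n$ and $\Ind_P^G(\sigma)$ have the same restrictions to the groups $K\times J_F$. By Proposition~\ref{prop:small}, $S(\pi_n)$ is eventually equal to a set which depends only on $P$ and $\sigma$. By Lemma~\ref{lem:limit}, this is the limit set of the sequence.
\end{proof}

\section{The first degree of torsion}\label{sec:table}

In this section we prove Theorem~\ref{thm:table}. By Theorem~\ref{thm:list}, the lowest term of $T_{S(\fq,\Sigma)}$ has degree $R+1$. A subalgebra $\fq\in\cQ$ carries a family exactly when $a>0$ or $L$ has a hyperbolic factor, that is, when $L$ does not have property (T). Any $\fq$ may be included in $\cQ$, and every limit set of $G$ is a limit set of some representation. So Theorem~\ref{thm:criterion} gives the formula for $m(G)$.

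Put $d(L)=\dim(\fl\cap\fp)$, so that $2R=d(G)-d(L)$. Let $D(G)$ be the largest value of $d(L)$ among the $L$ without property (T). Then
\[
m(G)=1+\tfrac12\bigl(d(G)-D(G)\bigr).
\]
We assume from now on that $G$ has property (T), so only proper $L$ matter. Groups are named up to local isomorphism.

\subsection{Complex groups}
Here $L$ is the Levi subgroup of a complex parabolic subgroup $P$, and $R=\dim_\C G/P$. Every proper $L$ has non-compact center. So $m(G)-1$ is the least dimension of a flag variety of $G$. This is $n-1$, $2n-1$ and $n-2$ for $\SL_n$, $\Sp_{2n}$ and $\SO_n$. It is $5,15,16,27,57$ for $G_2,F_4,E_6,E_7,E_8$.

\subsection{Classical real groups}
For $\SL_n(\R)$, the group $L$ is the determinant one part of $\GL_{n-2k}(\R)\times\prod\GL_{n_i}(\C)$, where $k=\sum n_i$ and $1\leq k\leq n/2$. From $\sum n_i^2\leq k^2$ we get
\begin{equation}\label{eq:slnr}
2R\geq k(2n+1-3k).
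\end{equation}
The right-hand side is concave in $k$. It equals $2n-2$ at $k=1$, and $n(n+2)/4$ at $k=n/2$, which is at least $2n-2$ for $n\geq4$. For $k=1$ we have equality in \eqref{eq:slnr} and $a=1$. So $m(G)=n$.

For $\SL_n(\HH)$, the group $L$ is the determinant one part of $\GL_{n-k}(\HH)\times\prod\GL_{n_i}(\C)$, where $1\leq k=\sum n_i\leq n$. Now $2R\geq k(4n-1-3k)$. For $k=1$ we have $2R=4n-4$ and $a=1$. The bound is at least $4n-4$ unless $n=k=3$. In that case either $L=\SL_3(\C)\times\U(1)$ has property (T), or $d(L)\leq4$ and $2R\geq10$. So $m(G)=2n-1$.

Let $G(n)$ denote $\Sp_{2n}(\R)$ with $e=1$, or $\SO^*(2n)$ with $e=-1$. Then $d(G(n))=n(n+e)$, and $L=G(n_0)\times\prod\U(p_i,q_i)$ with $n_0+\sum(p_i+q_i)=n$. The choice $L=G(n-2)\times\U(1,1)$ gives $D\geq2+d(G(n-2))$. We check that equality holds.

If $L$ has a factor $\U(k,1)$ or $\U(1,k)$ with $k\geq1$, then $d(L)\leq2k+d(G(n-k-1))$. This bound is convex in $k\in[1,n-1]$. Its value $2n-2$ at $k=n-1$ is at most its value at $k=1$, for the $n$ in the table. Otherwise $G(n_0)$ is $\Sp_2(\R)$, $\SO^*(4)$ or $\SO^*(6)$. Then $d(L)\leq d(G(n_0))+\lfloor(n-n_0)^2/2\rfloor$, which is again at most $2+d(G(n-2))$ for these $n$. Hence $m(G)=2n-2+e$.

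\subsection{Exceptional real groups}
When $\operatorname{rank}K=\operatorname{rank}G$, the groups $L$ correspond to the \emph{Levi subsystems} of the root system, that is, to its intersections with subspaces. The center of $L$ is then compact, and $d(L)$ is the number of non-compact roots in the subsystem. The labels compact and non-compact can be prescribed freely on a set of simple roots, and they determine the real form. The results are collected in the following table.
\[
\setlength{\arraycolsep}{3pt}
\begin{array}{c|cccccccccccc}
G&G_2^{2}&F_4^{4}&F_4^{-20}&E_6^{6}&E_6^{2}&E_6^{-14}&E_6^{-26}&E_7^{7}&E_7^{-5}&E_7^{-25}&E_8^{8}&E_8^{-24}\\ \hline
d&8&28&16&42&40&32&26&70&64&54&128&112\\
D&2&6&6&16&14&10&8&26&22&18&42&34
\end{array}
\]

\smallskip
\emph{Types $G_2$ and $F_4$.} In $G_2^2$, a proper Levi subsystem has at most two roots, and a non-compact root gives $D=2$.

In type $F_4$, a proper Levi subsystem has type $B_3$, $C_3$ or $B_2$, or is contained in one of type $A_2+A_1$. All forms of $C_3$ have property (T). The only form of $B_3$ without it is $\SO(6,1)$, and the only such form of $B_2$ is $\SO(4,1)$. So $D\leq6$. The non-compact roots of $F_4^{-20}$ are the short roots $\frac12(\pm1,\pm1,\pm1,\pm1)$. The subsystem orthogonal to $(1,1,1,1)$ has type $B_3$ and contains six of them, so it gives $\SO(6,1)$. Labelling the two end nodes of the Dynkin diagram as non-compact gives a form with a long non-compact root, hence $F_4^4$. It has the Levi subgroup $\SU(1,1)\times\SU(2,1)\times\U(1)$. So $D=6$ in both cases.

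\smallskip
\emph{Type $E_n$ with $\operatorname{rank}K=n$.} Here $L$ fails to have property (T) exactly when it has a factor $\SU(k,1)$ with $k\geq1$. The other components of its root system form a system $\Psi$ of rank at most $n-1-k$, orthogonal to this factor. A simply laced system of rank at most $j$ has at most $N_j$ non-compact roots, where
\[
(N_0,\dots,N_6)=(0,2,4,8,16,24,40).
\]
The last four values come from $\SU(2,2)$, $\SO(4,4)$, $\SO(6,4)$ and $E_6^2$.

Suppose that $k\geq2$. The orthogonal complement of $A_2$ in $E_6,E_7,E_8$ is $2A_2,A_5,E_6$ respectively. So for $k=2$ we get $d(L)\leq4+6$, $4+12$, $4+24$. For $k\geq3$ we get $d(L)\leq2k+N_{n-1-k}\leq10,14,22$. None of these bounds exceeds the value claimed for $D$.

Suppose that $k=1$, with non-compact root $\beta$. The roots orthogonal to $\beta$ define a group $G^\beta$ of type $A_5,D_6,E_7$ respectively, and $\Psi$ is a proper Levi subsystem of it. Call $\dim\fp-\dim\fk$ the \emph{index}; it is the superscript in the name of $G$. The reflection in $\beta$ pairs compact with non-compact roots among the roots $\alpha\neq\pm\beta$ which are not orthogonal to $\beta$. So the index of $G^\beta$ is that of $G$ minus one, and this identifies $G^\beta$. The next table gives $G^\beta$ and the semisimple part $L'$ of a proper Levi subgroup of $G^\beta$ for which $d(L')$ is largest.
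\[
\setlength{\arraycolsep}{4pt}
\begin{array}{c|ccccccc}
G&E_6^{2}&E_6^{-14}&E_7^{7}&E_7^{-5}&E_7^{-25}&E_8^{8}&E_8^{-24}\\ \hline
G^\beta&\SU(3,3)&\SU(5,1)&\SO(6,6)&\SO^*(12)&\SO(10,2)&E_7^{7}&E_7^{-25}\\
L'&\SU(3,2)&\SU(4,1)&\SO(6,4)&\SO^*(10)&\SO(8,2)&E_6^{2}&E_6^{-14}\\
d(L')&12&8&24&20&16&40&32
\end{array}
\]
The first five columns are read off from the block forms of the Levi subgroups of classical groups. For the last two, write $\mathfrak e_7=\mathfrak e_6\oplus\C\oplus\C^{27}\oplus(\C^{27})^*$. The Cartan involutions of $E_6^2$ and $E_6^{-14}$ have traces $\pm3$ and $\pm5$ on $\C^{27}$, and the sign is changed by relabelling the seventh node. So $E_6^2$ occurs in the forms of $E_7$ of index $1\pm6$, and $E_6^{-14}$ in those of index $-15\pm10$. The value $40$ is maximal since $N_6=40$. The only forms of rank at most $6$ with more than $32$ non-compact roots are $E_6^2$ and $\SO(6,6)$. Their real ranks exceed that of $E_7^{-25}$, which is $3$. So the value $32$ is maximal too.

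Thus $d(L)\leq2+d(L')$. This bound is attained. Indeed, $A_1+A_4$, $A_1+D_5$ and $A_1+E_6$ are subdiagrams of $E_6$, $E_7$ and $E_8$. All roots are conjugate under the Weyl group, and all Levi subsystems of $G^\beta$ of the type of $L'$ are conjugate under the Weyl group of $G^\beta$. Hence $\pm\beta$ and the roots of $L'$ together form a Levi subsystem, and $D=2+d(L')$.

\smallskip
\emph{The groups $E_6^6$ and $E_6^{-26}$.} Here $L$ is given by a set of simple roots which is stable under the diagram involution, and $a$ is the number of omitted pairs of interchanged nodes. There are four maximal proper stable sets. Up to a compact central factor, they give the following groups.
\begin{enumerate}
\item $\SO(5,3)\times\R$ or $\SO(7,1)\times\R$, with $d=16$ or $8$.
\item A form of $A_2$ times $\SL_2(\C)\times\R$, with $d\leq8$.
\item $\SL_2(\R)\times\SL_3(\C)$ or $\SU(2)\times\SL_3(\C)$, with $d=10$ or $8$.
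\item $\SL_6(\R)$ or $\SL_3(\HH)$. These have property (T), and $D=10$ or $6$ by the classical case.
\end{enumerate}
Every proper $L$ is a Levi subgroup of one of these. The group $E_6^{-26}$ has real rank $2$, which excludes the first alternative in (1), (3) and (4). So $D(E_6^{-26})=8$. Labelling the branch node as non-compact gives the first alternative in (1), and the ambient group must then be $E_6^6$. So $D(E_6^6)=16$. This completes the proof of Theorem~\ref{thm:table}.

\begin{remark}
The degrees in which $G$ can have torsion need not form an interval. Let $G=\SL_n(\R)$ with $n\geq10$. By \eqref{eq:slnr}, the families with $k\geq2$ have $R\geq n+4$. For $k=1$, the polynomial $T_S$ is $t^n$ times the Poincar\'e polynomial of $\SU(n-2)/\SO(n-2)$, so $T_S=t^n+t^{n+5}+\cdots$. Thus torsion occurs in degrees $n$ and $n+5$, and no unitary representation has torsion in between.
\end{remark}

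\section{The rank-1 cases}\label{sec:rank1}

Let $G$ be a simple Lie group of real rank $1$, and put $d=d(G)$. A Levi subgroup $L$ has real rank at most $1$. So a subalgebra $\fq\in\cQ$ carries at most one family, and in that case the non-compact part of $L$ is locally $\SO(k,1)$ or $\SU(k,1)$ with $k\geq1$. We call this the \emph{type} of the family. The type $\SO(1,1)$ is the case $a=1$.

\begin{theorem}\label{thm:rank1}
A unitary representation $\pi$ of $G$ has torsion in degree $q$ if and only if $\supp(\pi)$ contains a sequence with $c\to0$ from a family of one of the following types:
\begin{enumerate}
\item $\SO(k,1)$, where $q=(d-k)/2+1$ or $q=(d+k)/2$;
\item $\SU(k,1)$, where $d/2-k+1\leq q\leq d/2+k$.
\end{enumerate}
The types which occur, and the resulting degrees, are as follows.
\[
\begin{array}{l|l|c}
G&\text{types}&\text{degrees of torsion}\\ \hline
\SO(n,1)&\SO(k,1)\text{ for }1\leq k\leq n,\ k\equiv n\bmod2&[1,n]\\
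\SU(n,1)&\SU(k,1)\text{ for }1\leq k\leq n&[1,2n]\\
\Sp(n,1),\ n\geq2&\SO(4,1),\text{ and }\SU(k,1)\text{ for }1\leq k\leq n&[n+1,3n]\\
F_4^{-20}&\SO(6,1),\ \SO(4,1),\ \SU(2,1),\ \SU(1,1)&[6,11]
\end{array}
\]
\end{theorem}

\begin{proof}
In the first case $R=(d-k)/2$, and Theorem~\ref{thm:list} gives $T_S=t^{R+1}(1+t^{k-1})$ for $k\geq2$ and $T_S=t^{R+1}$ for $k=1$. In the second case $R=d/2-k$ and $T_S=t^{R+1}(1+t+\dots+t^{2k-1})$. Apply Theorem~\ref{thm:criterion}.

For the classical groups, the types are read off from the block forms of the Levi subgroups, noting that $\Sp(1,1)$ is locally $\SO(4,1)$. For $F_4^{-20}$, the list of Levi subsystems in \S\ref{sec:table} allows only the four given types. In the coordinates used there, they are realized by the subsystems orthogonal to $(1,1,1,1)$, $(2,2,1,1)$, $(3,2,1,0)$ and $(7,4,2,1)$.
\end{proof}

For $\SO(n,1)$ this recovers the results of \cite[\S6]{BGGS}. For $\SU(n,1)$, the non-tempered cohomological representations are denoted there by $J_{i,j}$, with $i+j\leq n-1$. The complementary series whose Langlands quotient at the end is $J_{i,j}$ gives a family of type $\SU(n-i-j,1)$. A direct sum of its members which approach the end therefore has torsion in every degree $q$ with $i+j+1\leq q\leq2n-i-j$, and in no other degree.

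\end{document}
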